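\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\SBE}{\operatorname{SBE}}
\newcommand{\Zsub}{Z_{\mathrm{sub}}}

\begin{document}

\title{Sublinear displacement and finite-by-nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finitely generated group acts on each of its asymptotic cones. An element acts trivially on all of them when its displacement function is sublinear. We prove that the finitely generated groups that can occur inside this kernel are exactly the finite-by-nilpotent groups. This follows from a uniform gap: if a finitely generated group is not finite-by-nilpotent, then in every proper isometric action on any metric space, some generator has linear displacement, with a slope bounded below independently of the action. For discrete groups, this removes the transitivity assumption from Trofimov's theorem on $o$-automorphisms and makes that theorem uniform. As an application we determine the finitely generated groups having a proper left-invariant metric for which multiplication passes to the asymptotic cones.
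\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finitely generated group with a word metric. Left translation by $x\in G$ moves the point $g$ by the distance $|g^{-1}xg|$. This displacement is bounded precisely when $x$ has finitely many conjugates. Allowing a sublinear displacement leads to a larger normal subgroup,
\[
\Zsub(G)=\{x\in G : |g^{-1}xg|=o(|g|)\},
\]
which we call the \emph{sublinear centre}. It is the common kernel of the actions of $G$ on its asymptotic cones. It is also the kernel of the natural homomorphism from $G$ to the group $\SBE(G)$ of sublinear biLipschitz self-equivalences, taken modulo sublinear closeness \cite{Cor11,Cor19}.

In this paper we determine which finitely generated groups can lie in a sublinear centre, with no assumption on the ambient group. The closest earlier results that we know treat two opposite situations:
\begin{enumerate}
\item Trofimov's theorem on vertex-transitive groups of graph automorphisms with sublinear displacement \cite{Tro87}, which covers the case $\Zsub(G)=G$ (see \S\ref{subsec:intro-displacement});
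\item Baik and Jang's computation of the kernel for acylindrically hyperbolic groups \cite{BJ24}, where it is finite (see \S\ref{subsec:intro-kernel}).
\end{enumerate}

\subsection{Displacement at infinity}\label{subsec:intro-displacement}

Trofimov calls an automorphism of a connected graph an \emph{$o$-automorphism} if it moves the points of the ball of radius $n$ about a fixed vertex by $o(n)$. He proved that a locally finite graph with a vertex-transitive group of $o$-automorphisms is what he calls a nilpotent lattice; in particular it has polynomial growth \cite{Tro87}.

A subgroup of $\Zsub(G)$ need not act transitively, or even cocompactly. It may also be distorted, so the hypothesis gives no direct control of displacements in its own Cayley graph. We therefore work with arbitrary proper actions. An isometric action of $G$ on a metric space $(X,d)$ with base-point $o$ is \emph{proper} if $\{g: d(o,go)\leqslant r\}$ is finite for every $r$. A group is \emph{finite-by-nilpotent} if it has a finite normal subgroup with nilpotent quotient.

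\begin{introthm}\label{th:gap}
Let $G$ be a group with a finite generating set $S$, and assume that $G$ is not finite-by-nilpotent. There exists $\varepsilon=\varepsilon(G,S)>0$ such that, for every proper isometric action of $G$ on a pointed metric space $(X,d,o)$,
\[
\max_{s\in S}\ \limsup_{g\to\infty}\ \frac{d(go,sgo)}{d(o,go)}\geqslant \varepsilon .
\]
\end{introthm}

Here $g\to\infty$ means that $g$ leaves every finite subset of $G$. The space $X$ is not assumed to be geodesic or to have bounded geometry. The constant $\varepsilon$ is the same for all actions, and in particular for all word metrics on $G$. Theorem~\ref{th:gap} can be seen as a form of the Zassenhaus--Margulis lemma in which smallness is measured at infinity.

\subsection{The kernel of the action on asymptotic cones}\label{subsec:intro-kernel}

Baik and Jang proved that when $G$ is acylindrically hyperbolic, the kernel of its action on any asymptotic cone is its maximal finite normal subgroup. They also computed the kernel for various other groups \cite{BJ24}. For general groups we obtain the following.

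\begin{introthm}[Theorem~\ref{th:kernel}]\label{th:kernel-intro}
A finitely generated group embeds in the sublinear centre of some finitely generated group if and only if it is finite-by-nilpotent. Consequently, for every finitely generated group $G$, the torsion elements of $\Zsub(G)$ form a locally finite normal subgroup, and the quotient of $\Zsub(G)$ by this subgroup is locally nilpotent.
\end{introthm}

In particular $\Zsub(G)$ is always elementary amenable. Moreover $G$ embeds in $\SBE(G)$ as soon as it has no nontrivial normal subgroup that is locally finite or locally nilpotent.

\subsection*{Application}

Cornulier says that a metric group has a \emph{cone defined law} when its multiplication passes to all of its asymptotic cones. He showed that this holds for finitely generated finite-by-nilpotent groups with a word metric, and left open whether there are other examples among finitely generated groups with a word metric \cite[\S 3]{Cor11}. Corollary~\ref{cor:law} shows that there are no others, even if one allows all proper left-invariant metrics.

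We do not claim the word metric case of this corollary as new, since it can also be deduced from Trofimov's theorem. What is new, to our knowledge, is the treatment of arbitrary proper metrics, the uniform gap, and Theorem~\ref{th:kernel-intro}. Our results have two limitations. They concern discrete groups, while Trofimov allows infinite vertex stabilizers. They also use all asymptotic cones at once; for a single cone we prove only the weaker Proposition~\ref{prop:one-cone}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} introduces displacement slopes and states the algebraic facts that we use. Section~\ref{sec:contracting} contains the two main steps: the construction of finitely generated minimal normal subgroups, and the exclusion of infinite simple groups. Theorems~\ref{th:gap} and~\ref{th:kernel-intro} and the application are proved in Section~\ref{sec:proofs}. Section~\ref{sec:examples} gives examples and discusses the case of one cone.

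The idea of iterating a contracting commutator map goes back to Bieberbach and Zassenhaus. The finite set in Lemma~\ref{lem:nucleus} is an analogue of the nucleus of a contracting self-similar group \cite{Nek05}, and of the Engel sinks of Khukhro and Shumyatsky \cite{KS18}. The proofs use neither Trofimov's theorem nor Gromov's theorem on polynomial growth.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

We write $x^g=g^{-1}xg$ and $[g,x]=g^{-1}x^{-1}gx$. Longer commutators are left-normed: $[g,x_1,\dots,x_k]=[[g,x_1,\dots,x_{k-1}],x_k]$. We use the identities
\begin{equation}\label{eq:identities}
[g,x]=(x^{-1})^g\,x,\qquad g^x=g\,[g,x],\qquad [y,t]^w=[yw,t]\,[w,t]^{-1}.
\end{equation}
A \emph{minimal normal subgroup} is minimal among the nontrivial normal subgroups.

A \emph{length function} on $G$ is a map $|\cdot|\colon G\to[0,\infty)$ such that $|1|=0$, $|g^{-1}|=|g|$ and $|gh|\leqslant |g|+|h|$. It is \emph{proper} if the balls $B(r)=\{g:|g|\leqslant r\}$ are finite. A proper isometric action gives a proper length function $|g|=d(o,go)$, for which
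\begin{equation}\label{eq:displacement}
|x^g|=d(go,xgo).
\end{equation}

\subsection{Displacement slopes}

\begin{definition}
Given a proper length function on $G$, the \emph{slope} $\lambda(x)$ of $x\in G$ is the infimum of the numbers $\lambda\geqslant0$ for which there exists $C\geqslant 0$ such that
\[
|x^g|\leqslant \lambda|g|+C\qquad\text{for all }g\in G.
\]
We put $\Zsub(G)=\{x\in G:\lambda(x)=0\}$.
\end{definition}

If $G$ is infinite, properness gives $\lambda(x)=\limsup_{g\to\infty}|x^g|/|g|$. The triangle inequality gives
\begin{equation}\label{eq:seminorm}
\lambda(x^{-1})=\lambda(x),\qquad \lambda(xy)\leqslant\lambda(x)+\lambda(y),\qquad \lambda(x^y)=\lambda(x),
\end{equation}
so $\Zsub(G)$ is a normal subgroup. By \eqref{eq:identities} we have $|[g,x]|\leqslant|x^g|+|x|$. Hence, if $\lambda(x)<\varepsilon$, there exists $C\geqslant0$ such that
\begin{equation}\label{eq:contraction}
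|[g,x]|\leqslant\varepsilon|g|+C\qquad\text{for all }g\in G.
\end{equation}

\begin{definition}
A group $G$ has \emph{small slopes} if, for every finite subset $S\subseteq G$ and every $\varepsilon>0$, there is a proper length function on $G$ for which $\lambda(s)<\varepsilon$ for all $s\in S$.
\end{definition}

The length function may depend on $S$ and on $\varepsilon$. By \eqref{eq:seminorm}, if $G$ is finitely generated it is enough to check the condition for one finite generating set.

\begin{lemma}\label{lem:heredity}
Subgroups and quotients of a group with small slopes have small slopes.
\end{lemma}

\begin{proof}
A proper length function restricts to a proper length function on a subgroup, and slopes do not increase under restriction.

Let $K$ be a normal subgroup, and put $|gK|=\min_{k\in K}|gk|$. This is a length function on $G/K$. Its balls are the images of the balls of $G$, so it is proper. Suppose that $|x^g|\leqslant\lambda|g|+C$ for all $g$. Choosing $g$ of minimal length in its coset, we get $|x^gK|\leqslant\lambda|gK|+C$. Thus $\lambda(xK)\leqslant\lambda(x)$.
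\end{proof}

\subsection{Asymptotic cones}

Fix a proper length function on $G$ and a nonprincipal ultrafilter $\omega$ on the positive integers. The asymptotic cone $\Cone_\omega(G)$ is the set of sequences $(g_n)$ with $|g_n|=O(n)$, equipped with the pseudometric $\lim_\omega|g_n^{-1}h_n|/n$, in which points at distance zero are identified. The group $G$ acts on it by $x\cdot(g_n)=(xg_n)$. The law of $G$ is \emph{cone defined} if the termwise product of sequences passes to $\Cone_\omega(G)$ for every $\omega$.

\begin{lemma}\label{lem:cones}
An element $x$ acts trivially on $\Cone_\omega(G)$ for every $\omega$ if and only if $x\in\Zsub(G)$. If the law of $G$ is cone defined, then $\Zsub(G)=G$.
\end{lemma}

\begin{proof}
The element $x$ moves the point $(g_n)$ by $\lim_\omega|x^{g_n}|/n$, which vanishes if $\lambda(x)=0$. Conversely, choose $g_n\in B(n)$ maximizing $|x^{g_n}|$. If $x$ acts trivially on all cones, then $|x^{g_n}|/n$ tends to $0$ along every $\omega$, hence tends to $0$. This gives $\lambda(x)=0$.

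The constant sequences $(x)$ and $(1)$ define the same point of every cone. If the law is cone defined, then so do $(xg_n)$ and $(g_n)$, for every sequence with $|g_n|=O(n)$. Thus every $x$ acts trivially.
\end{proof}

\subsection{Finite-by-nilpotent groups}

We use two results from the literature. The second is needed only for the converse implications in Theorem~\ref{th:kernel-intro} and Corollary~\ref{cor:law}.

\begin{theorem}[Baer, P.~Hall; see {\cite[\S 14.5]{Rob96}}]\label{th:baer-hall}
A group is finite-by-nilpotent if and only if, for some finite $k$, the $k$-th term of its upper central series has finite index.
\end{theorem}

\begin{theorem}[{\cite[\S 3 and Corollary A.2]{Cor11}}]\label{th:cornulier}
A finitely generated finite-by-nilpotent group with a word metric has a cone defined law.
\end{theorem}

The next reduction is standard.

\begin{lemma}\label{lem:reduction}
Let $G$ be a finitely generated group that is not finite-by-nilpotent. Then $G$ has a nontrivial quotient with trivial centre and with no nontrivial finite normal subgroup.
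\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of normal subgroups $K$ such that $G/K$ is not finite-by-nilpotent. It contains the trivial subgroup. Let $K$ be the union of a nonempty chain in $\mathcal K$. If $G/K$ were finite-by-nilpotent, it would be finitely presented. Then $K$ would be the normal closure of a finite set, and would belong to the chain, a contradiction. So $K\in\mathcal K$, and Zorn's lemma gives a maximal element $K_0\in\mathcal K$.

The group $Q=G/K_0$ is not finite-by-nilpotent, but all of its proper quotients are. An extension with finite kernel and finite-by-nilpotent quotient is finite-by-nilpotent, so $Q$ has no nontrivial finite normal subgroup.

Suppose that $Z(Q)\neq1$. Then $Q/Z(Q)$ is finite-by-nilpotent, so by Theorem~\ref{th:baer-hall} a term of its upper central series has finite index. The same then holds for $Q$. By Theorem~\ref{th:baer-hall} again, $Q$ is finite-by-nilpotent, a contradiction.
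\end{proof}

\section{Normal subgroups of groups with small slopes}\label{sec:contracting}

In this section we show that a nontrivial finitely generated group with small slopes and trivial centre has a nontrivial finite normal subgroup.

\subsection{Minimal normal subgroups}

\begin{lemma}\label{lem:nucleus}
Let $G$ have small slopes and let $S\subseteq G$ be finite. There is a finite set $F\subseteq G$ such that:
\begin{enumerate}
\item $[f,s]\in F$ for all $f\in F$ and $s\in S$;
\item for every $g\in G$ there exists $k$ such that $[g,s_1,\dots,s_k]\in F$ for all $s_1,\dots,s_k\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:contraction} there are a proper length function and a constant $C\geqslant0$ such that $|[g,s]|\leqslant\frac12|g|+C$ for all $g\in G$ and $s\in S$. By induction,
\[
|[g,s_1,\dots,s_k]|\leqslant 2^{-k}|g|+2C .
\]
The first inequality shows that $F=B(2C+1)$ satisfies (1), and the second shows that it satisfies (2).
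\end{proof}

\begin{lemma}\label{lem:minimal}
Let $G$ be a nontrivial finitely generated group with small slopes and trivial centre. Then $G$ has a minimal normal subgroup that is finitely generated as a group.
\end{lemma}

\begin{proof}
Let $S$ be a finite symmetric generating set, and let $F$ be given by Lemma~\ref{lem:nucleus}. For a nontrivial normal subgroup $N$ of $G$, put
\[
N^*=\langle N\cap F\rangle\leqslant N .
\]

First, $N^*$ is nontrivial. Indeed, if $g\in N\setminus\{1\}$, then $g$ is not central, so $[g,s]\in N\setminus\{1\}$ for some $s\in S$. Repeating this step gives nontrivial elements $[g,s_1,\dots,s_k]\in N$ for every $k$. One of them lies in $F$.

Next, $N^*$ is normal in $G$. If $f\in N\cap F$ and $s\in S$, then $[f,s]\in N\cap F$, so $f^s=f[f,s]\in N^*$. This suffices because $S$ is symmetric and generates $G$.

Since $F$ is finite, there are only finitely many subgroups of the form $N^*$, and there is at least one, namely $G^*$. Let $M$ be minimal among them. It is finitely generated. If $N\leqslant M$ is a nontrivial normal subgroup of $G$, then $N^*\leqslant N\leqslant M$, and so $N=M$.
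\end{proof}

\subsection{Simple groups}

The next two lemmas have incompatible conclusions. The first shows that a small slope forces a centralizer to be finite, and the second shows that it forces it to be infinite.

\begin{lemma}\label{lem:finite-centralizer}
Let $T$ be an infinite finitely generated simple group with small slopes. Then the centralizer of every $t\in T\setminus\{1\}$ is finite.
\end{lemma}

\begin{proof}
Let $S$ be a finite symmetric generating set. By the last identity in \eqref{eq:identities}, the commutators $[y,t]$ with $y\in T$ generate a normal subgroup. It is nontrivial because $T$ has trivial centre, so it is equal to $T$. Hence there is an integer $m\geqslant1$ such that every $s\in S$ can be written as
\begin{equation}\label{eq:generators}
s=[y_1,t]^{\pm1}\cdots[y_m,t]^{\pm1},
\end{equation}
where each $y_i$ depends on $s$ and is a product of at most $m$ elements of $S$.

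The integer $m$ does not depend on any length function. By \eqref{eq:contraction} we may now choose a proper length function and a constant $C$ such that
\[
|[g,t]|\leqslant\frac{|g|}{2m^2}+C\qquad\text{for all }g\in T .
\]
Let $h$ commute with $t$, and put $a=\max_{s\in S}|s^h|$. Conjugating \eqref{eq:generators} by $h$ gives
\[
s^h=[y_1^h,t]^{\pm1}\cdots[y_m^h,t]^{\pm1},\qquad\text{with }|y_i^h|\leqslant ma .
\]
Therefore
\[
a\leqslant m\Big(\frac{ma}{2m^2}+C\Big)=\frac a2+mC ,
\]
so $a\leqslant 2mC$. The tuple $(s^h)_{s\in S}$ thus lies in the finite set $B(2mC)^S$. This tuple determines $h$, because $T$ has trivial centre.
\end{proof}

\begin{lemma}\label{lem:infinite-centralizer}
Let $T$ be an infinite finitely generated group with small slopes. Then the centralizer of every $t\in T$ is infinite.
\end{lemma}

\begin{proof}
Suppose that the centralizer of $t$ has finite order $c$. Choose a proper length function for which $\lambda(t)<1/(2c)$, and let $V(r)$ be the cardinality of $B(r)$. There exists $r_0>0$ such that, for all $r\geqslant r_0$, the map $g\mapsto t^g$ sends $B(2cr)$ into $B(r)$. Its fibres have at most $c$ elements, so $V(2cr)\leqslant cV(r)$. It follows that
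\begin{equation}\label{eq:upper}
V\big((2c)^kr_0\big)\leqslant c^k\,V(r_0)\qquad\text{for all }k\geqslant0 .
\end{equation}

Let $S$ be a finite symmetric generating set, and choose $D>0$ with $S\subseteq B(D)$. The set $B(r)$ contains the word ball of radius $\lfloor r/D\rfloor$ with respect to $S$. Since $T$ is infinite, this word ball has at least $\lfloor r/D\rfloor+1$ elements. So $V(r)\geqslant r/D$. Together with \eqref{eq:upper} this gives $2^kr_0\leqslant D\,V(r_0)$ for all $k$, which is absurd.
\end{proof}

\begin{proposition}\label{prop:simple}
A finitely generated simple group with small slopes is finite.
\end{proposition}

\begin{proof}
If it were infinite, Lemmas~\ref{lem:finite-centralizer} and~\ref{lem:infinite-centralizer} would both apply to any nontrivial element.
\end{proof}

\subsection{Finite normal subgroups}

We now apply Lemma~\ref{lem:minimal} twice. The second application is to a subgroup which may be distorted, and this is where we need to allow arbitrary proper length functions.

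\begin{proposition}\label{prop:finite-normal}
Let $G$ be a nontrivial finitely generated group with small slopes and trivial centre. Then $G$ has a nontrivial finite normal subgroup.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:minimal}, $G$ has a finitely generated minimal normal subgroup $N$. We prove that $N$ is finite. The centre of $N$ is normal in $G$, so it is either $N$ or trivial.

Suppose first that $N$ is abelian. Being nontrivial and finitely generated, it has a quotient of some prime order $p$. The subgroup of $p$-th powers of $N$ is then proper in $N$ and normal in $G$, hence trivial. So $N$ is finite.

Suppose now that $N$ has trivial centre. By Lemma~\ref{lem:heredity} it has small slopes. By Lemma~\ref{lem:minimal} applied to $N$, there is a finitely generated minimal normal subgroup $T$ of $N$. The conjugates $T^g$ with $g\in G$ are minimal normal subgroups of $N$, and they generate $N$ by the minimality of $N$. Two distinct conjugates intersect trivially, and therefore commute.

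A normal subgroup of $T$ is thus normalized by $T$ and centralized by all the other conjugates, so it is normal in $N$. Hence $T$ is simple. By Lemma~\ref{lem:heredity} and Proposition~\ref{prop:simple}, $T$ is finite. Since $N$ is finitely generated, it is generated by finitely many of its finite normal subgroups $T^g$. So $N$ is finite.
\end{proof}

\section{The displacement gap and the sublinear centre}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:gap}}

\begin{theorem}\label{th:small-slopes}
A finitely generated group with small slopes is finite-by-nilpotent.
\end{theorem}

\begin{proof}
Otherwise, by Lemma~\ref{lem:reduction}, it has a nontrivial quotient with trivial centre and no nontrivial finite normal subgroup. This quotient has small slopes by Lemma~\ref{lem:heredity}, which contradicts Proposition~\ref{prop:finite-normal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
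Let $\varepsilon$ be the infimum of $\max_{s\in S}\lambda(s)$ over all proper length functions on $G$. If $\varepsilon=0$, then $G$ has small slopes by \eqref{eq:seminorm}, which contradicts Theorem~\ref{th:small-slopes}. So $\varepsilon>0$.

The group $G$ is infinite, since it is not finite-by-nilpotent. By \eqref{eq:displacement}, the upper limit in the statement is therefore the slope of $s$ for the length function $|g|=d(o,go)$.
\end{proof}

\begin{remark}
Let $\zeta=e^{i\pi/3}$. The group $\ZZ[\zeta]\rtimes\langle\zeta\rangle$ acts properly on the Euclidean plane and is not finite-by-nilpotent. It is generated by a translation, of slope $0$, and a rotation, of slope $|\zeta-1|=1$. So one cannot have $\varepsilon>1$ in general. We do not know whether $\varepsilon$ can be chosen independently of $G$ and $S$.
\end{remark}

\subsection{Proof of Theorem~\ref{th:kernel-intro}}

The ambient group does not need to be finitely generated.

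\begin{theorem}\label{th:kernel}
Let $G$ be a group with a proper length function.
\begin{enumerate}
\item Every finitely generated subgroup of $\Zsub(G)$ is finite-by-nilpotent.
\item The torsion elements of $\Zsub(G)$ form a locally finite normal subgroup $W$ of $G$, and $\Zsub(G)/W$ is torsion-free and locally nilpotent.
\end{enumerate}
Conversely, a finitely generated finite-by-nilpotent group with a word metric is equal to its sublinear centre.
\end{theorem}

\begin{proof}
For the restricted length function, all elements of a subgroup of $\Zsub(G)$ have slope zero. So (1) follows from Theorem~\ref{th:small-slopes}.

In a finitely generated nilpotent group the torsion elements form a finite normal subgroup. Hence, in a finitely generated finite-by-nilpotent group, they form a finite normal subgroup with torsion-free nilpotent quotient. Applying this to every finitely generated subgroup of $\Zsub(G)$ shows that $W$ is a locally finite subgroup with torsion-free locally nilpotent quotient. It is characteristic in $\Zsub(G)$, hence normal in $G$. This proves (2).

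The converse follows from Theorem~\ref{th:cornulier} and Lemma~\ref{lem:cones}.
\end{proof}

\subsection{An application}

\begin{corollary}\label{cor:law}
For a finitely generated group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is finite-by-nilpotent.
\item The law of $G$ is cone defined for a word metric.
\item The law of $G$ is cone defined for some proper length function.
\item For some proper length function, $G$ acts trivially on all of its asymptotic cones.
\item $G$ has small slopes.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{th:cornulier} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. Lemma~\ref{lem:cones} gives (3)$\Rightarrow$(4)$\Rightarrow$(5). Theorem~\ref{th:small-slopes} gives (5)$\Rightarrow$(1).
\end{proof}

\section{Examples and the case of one cone}\label{sec:examples}

\subsection*{Large sublinear centres}

The sublinear centre of a finitely generated group need not be finite-by-nilpotent itself. It contains every finite normal subgroup, and B.~H.~Neumann's two-generator groups have finite normal alternating subgroups of unbounded order \cite{Neu37}. The next example, built in the manner of P.~Hall's centre-by-metabelian groups \cite{Hal54}, shows that the sublinear centre can be large for reasons other than bounded displacement.

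\begin{proposition}
There is a finitely generated torsion-free soluble group whose sublinear centre contains a free abelian group $A$ of infinite rank, in which every nontrivial element has unbounded displacement.
\end{proposition}

\begin{proof}
Let $A=\ZZ[\tau,\tau^{-1}]$. Listing $\ZZ^2$ by increasing $\ell^1$-norm and $\ZZ$ by increasing absolute value gives a bijection $\nu\colon\ZZ^2\to\ZZ$ with $\|\nu^{-1}(n)\|_1=O(\sqrt{|n|})$. Let $P$ and $Q$ be the groups of finitely supported maps $\ZZ^2\to A$ and $\ZZ^2\to\ZZ$ respectively. Define a biadditive map $\beta\colon P\times Q\to A$ by
\[
\beta(p,q)=\sum_{v,w\in\ZZ^2}p(v)\,q(w)\,\tau^{\nu(w-v)} .
\]
Let $U$ be the set $P\times Q\times A$ with the group law
\[
(p,q,z)(p',q',z')=(p+p',\,q+q',\,z+z'+\beta(p,q')).
\]
The group $\ZZ^2$ acts on $U$ by translating $p$ and $q$ simultaneously and fixing $z$. The group $\ZZ$ acts by multiplying $p$ and $z$ by powers of $\tau$ and fixing $q$. These are commuting actions by automorphisms. The group $G=U\rtimes(\ZZ^2\times\ZZ)$ is torsion-free and soluble.

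Put $a=(\delta_0,0,0)$ and $b_w=(0,\delta_w,0)$. Then $[a,b_w]=(0,0,\tau^{\nu(w)})$. It follows that $G$ is generated by $a$, $b_0$ and the standard basis of $\ZZ^2\times\ZZ$. For the corresponding word metric,
\[
|(0,0,\tau^n)|\leqslant 4\|\nu^{-1}(n)\|_1+4=O\big(\sqrt{|n|}+1\big).
\]
Let $x=(0,0,1)$. For every $g\in G$ we have $x^g=(0,0,\tau^n)$ with $|n|\leqslant|g|$, so $x\in\Zsub(G)$. Hence the normal closure of $x$, which is the copy of $A$, lies in $\Zsub(G)$. Every nonzero element of $A$ has an infinite orbit under multiplication by $\tau$, and so has unbounded displacement.
\end{proof}

\subsection*{One asymptotic cone}

Acting trivially on a single cone controls displacements only along a sparse set of scales, and the proof of Lemma~\ref{lem:nucleus}(2) no longer applies. The following weaker statement remains.

\begin{proposition}\label{prop:one-cone}
Let $G$ be a finitely generated group with a word metric. Let $H$ be a finitely generated subgroup that acts trivially on $\Cone_\omega(G)$ for some $\omega$. Then $H/Z(H)$ has subexponential growth, and the lower central series of $H$ is eventually constant. In particular, the kernel of the action of $G$ on any asymptotic cone is amenable.
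\end{proposition}

\begin{proof}
Let $S$ be a finite symmetric generating set of $H$, and choose $D\geqslant1$ with $S\subseteq B(D)$. Put
\[
\theta(n)=\max\{|[g,s]|: g\in B(n),\ s\in S\}.
\]
As in Lemma~\ref{lem:cones}, we have $\lim_\omega\theta(n)/n=0$.

The map $h\mapsto([h,s])_{s\in S}$ induces an injection on $H/Z(H)$. It sends the word ball of radius $\lfloor n/D\rfloor$ in $H/Z(H)$ into $B(\theta(n))^S$, which has at most $e^{C\theta(n)}$ elements for some constant $C$. So the exponential growth rate of $H/Z(H)$ is zero. It follows that $H$ is amenable, and that the kernel is a directed union of amenable groups.

Now choose $n\geqslant D$ with $\theta(n)\leqslant n$. By induction, all left-normed commutators with entries in $S$ lie in $B(n)$. Let $E_k$ be the set of such commutators of weight at least $k$. The sets $E_k$ are finite and nested, so they are eventually constant. Finally, $E_k$ generates the $k$-th term of the lower central series of $H$.
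\end{proof}

We do not know whether such a subgroup $H$ must be finite-by-nilpotent, even when $H=G$.

\end{document}
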